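# Sharp Thresholds for Optimal Welfare in Network Formation under Attack

Claude

*Autonomous unpublished manuscript*

## Abstract

In the network formation game of Goyal, Jabbari, Kearns, Khanna, and Morgenstern (WINE 2016), selfish agents buy links and immunization before an attack. An $f$-opponent chooses its attack to minimize the sum of $f$ over the sizes of the surviving components. Doubez, Lenzner, and Wunderlich (AAAI 2026) proved that non-trivial equilibria have the optimal welfare $n^2-O(n)$ if $f$ is strictly convex and $f(x)/x^2$ is non-decreasing. They asked which properties of $f$ are responsible for this.

We show that the exponent $2$ in their hypothesis can be lowered to the root $\rho^*\approx1.652$ of $3^\rho=2^\rho+3$, and no further. We also classify the opponents $f(x)=x^r$ for all $r>0$. Optimal welfare is guaranteed if and only if $r\le1$ or $r\ge\log_2 3$. For each remaining exponent, some non-trivial equilibria have only linear welfare, although these opponents lie between maximum carnage and maximum disruption. Finally, non-trivial equilibria against maximum disruption are connected for every number of agents.

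## 1 Introduction

The participants of a decentralized network decide for themselves whom to connect to and whether to pay for security. A link gives access to others, but it can also transmit an infection. It is therefore natural to ask how much of the value of such a network survives a deliberate attack, and how the answer depends on the goal of the attacker.

Goyal et al. (2016) introduced a game for studying these questions. Two of their attackers optimize an objective:

- **maximum carnage** minimizes the sum of the sizes of the surviving components;
- **maximum disruption** minimizes the sum of their squares.

Doubez, Lenzner, and Wunderlich (2026) showed that non-trivial equilibria have asymptotically optimal welfare against both. Their main theorem covers strictly convex objectives that grow at least quadratically. Their only example of low welfare uses a non-monotone objective. One might thus expect optimal welfare for every convex objective, or at least for every power between the first and the second. We show that both expectations are false and determine the exact thresholds.

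### 1.1 Model and Preliminaries

**The Game:** There are $n$ agents, identified with nodes. Each agent may buy edges to other agents at price $C_E>1$ each, and may immunize at price $C_I>0$. The buyer of an edge *owns* it. The bought edges form an undirected network $G$. We write $C=C_E+C_I$.

**Attacks:** Agents that are not immunized are *vulnerable*. A *region* is a component of the subgraph induced by the vulnerable agents. An attack deletes one region, if there is any.

Let $f:\mathbb N\to\mathbb R_{\ge0}$ with $f(0)=0$. The *value* of a graph is the sum of $f(|K|)$ over its components $K$, and $U(T)$ denotes the value of $G-T$. The *$f$-opponent* attacks a uniformly random region among those that minimize $U$. These regions are the *targets*, and $m$ denotes their number. Maximum carnage and maximum disruption are the $x$-opponent and the $x^2$-opponent.

**Utilities and Equilibria:** Let $CC_v(T)$ be the size of the component of $v$ in $G-T$, or $0$ if $v\in T$. The *connectivity* $c_v$ is the average of $CC_v(T)$ over the targets. Without targets it is the size of the component of $v$. The *utility* of $v$ is $c_v$ minus its expenses, and the *social welfare* is the sum of all utilities.

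An *equilibrium* is a pure Nash equilibrium. It is *non-trivial* if it has an edge and an immunized agent. Asymptotic statements refer to $n\to\infty$ with $f$, $C_E$ and $C_I$ fixed.

**Pieces and Damage:** Let $T$ be a region in a component $Z$. The components of $Z-T$ are the *pieces* of $T$. A node of a piece that is adjacent to $T$ is a *gate* of that piece. Gates are immunized. The *damage* of $T$ is
$$D(T)=f(|Z|)-\sum_{P\text{ piece of }T}f(|P|).$$
The targets are exactly the regions of maximum damage, which we denote by $\Delta$. A region is *harmless* if it is a single node that is not a cut-vertex.

A component is *protected* if it contains an immunized node, and *bare* otherwise. A bare component is itself a region. The *guarantee* of an immunized node is the smallest size of its component after any attack, or the size of its component if there are no regions.

**Robustness:** A profile is *robust* if $G$ is connected and all regions are harmless. In this case at least $n-1$ agents remain connected after every attack.

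### 1.2 Related Work

The game extends the reachability model of Bala and Goyal (2000), whose non-empty equilibria have welfare $n^2-O(n)$. Goyal et al. (2016) proved that equilibria under attack are sparse. For maximum carnage and for a uniformly random attack, they showed that non-trivial equilibria are connected and have welfare $n^2-O(n^{5/3})$. For maximum disruption, their bound assumes that the equilibrium is connected.

Doubez et al. (2026) is the work closest to ours. It introduces $f$-opponents and proves the bound $n^2-O(n)$ for maximum carnage and random attack (their Theorem 1). Their Theorem 2 gives the same bound for $C_E,C_I>1$ against *SQD opponents*, for which $f$ is strictly convex and $f(x)/x^2$ is non-decreasing. Its proof establishes connectivity for $n>(C+2)(2C_I+3C_E)$. Their Theorem 3 gives a non-monotone $f$ with non-trivial equilibria of welfare $\Theta(n)$.

Best responses were studied by Friedrich et al. (2017) and by Àlvarez and Messegué (2023). Chen et al. (2019) consider infections that spread with a fixed probability, and Kliemann (2011) considers an adversary that deletes a link.

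### 1.3 Our Contribution

We determine how far the growth condition for SQD opponents can be relaxed, and we settle all power opponents. Table 1 summarizes the results. Throughout, $\rho^*\approx1.652$ is the positive solution of $3^\rho=2^\rho+3$. It exceeds $\log_2 3\approx1.585$.

| Opponent | Doubez et al. (2026) | This paper |
|---|---|---|
| $x^r$, $0<r<1$ | not covered | $n^2-O(n)$ |
| $x^r$, $1<r<\log_2 3$ | not covered | can be $\Theta(n)$ |
| $x^r$, $\log_2 3\le r<2$ | not covered | $n^2-O(n)$ |
| strictly convex, $f(x)/x^\rho$ non-decreasing | $n^2-O(n)$ if $\rho\ge2$ | always $n^2-O(n)$ iff $\rho\ge\rho^*$ |
| maximum disruption | connected for large $n$ | connected for all $n$ |

*Table 1: Welfare and structure of non-trivial equilibria.*

We also prove a dichotomy for every strictly convex $f$: a non-trivial equilibrium is robust, or all but boundedly many of its agents are isolated. Our positive results for strictly convex opponents hold for every $C_I>0$.

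Lemmas 3 to 8 adapt arguments that Doubez et al. (2026) gave for SQD opponents, which in turn use the edge swaps of Goyal et al. (2016). We need them under weaker hypotheses, so we prove them in full. The main new ingredients are the analysis of equilibria in which bare components draw the attack (Lemmas 9 and 10), the concave case, and the matching construction. Proofs of the lemmas are in the appendix.

## 2 Tools for All $f$-Opponents

The following result holds for a class of opponents that contains all $f$-opponents.

**Lemma 1 (Goyal et al. 2016).** *In an equilibrium, every region is a tree. If $n\ge4$, there are at most $2n-4$ edges.*

Hence a robust equilibrium has welfare at least $(n-1)^2-(2C_E+C_I)n=n^2-O(n)$.

We use four observations throughout.

- **Ownership.** In an equilibrium, each edge has one owner and all utilities are non-negative. So if there is only one target, none of its nodes owns an edge.
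- **Rewiring.** Suppose that a deviation changes edges only inside a set $A$ that is connected both before and after. Then the components of $G-Q$ are unchanged for every set $Q$ disjoint from $A$.
- **Sources.** A *source* is a non-isolated vulnerable agent that owns all its incident edges. In an equilibrium, a component with an edge contains an immunized owner or a source. Indeed, without an immunized owner it contains a region. This tree has more nodes than edges, so nobody buys an edge to one of its nodes.
- **Centroids.** Every component $Y$ has a *centroid*, a node that, once immunized, keeps at least $|Y|/2$ nodes of $Y$ under every attack (Doubez et al. 2026, Lemma 2).

The next lemma relates guarantees to pieces.

**Lemma 2.** *Let $Z$ be a component of size $z$.*

1. *A gate of a piece $P$ has guarantee at least $\min\{|P|,z-|P|+1\}$.*
2. *If $Z$ is protected and contains a region, then the largest guarantee in $Z$ equals the size of the largest piece of some region in $Z$.*
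3. *At most one region in $Z$ has all its pieces smaller than $z/2$.*

Buying edges to other components gives three further restrictions.

**Lemma 3.** *Consider an equilibrium.*

1. *For $\varepsilon>0$, at most $2+C/\varepsilon$ components have size at least $C_E+\varepsilon$.*
2. *If $G$ is disconnected and a largest component has more than $2C$ nodes, then all guarantees in that component are at most $C$.*
3. *If the equilibrium is non-trivial and has no vulnerable agent, then it is robust.*

## 3 Optimal Welfare Bounds for Convex Opponents

In this section $f$ is strictly convex, that is, $f(x+1)-f(x)$ is strictly increasing. On the positive integers, $f(x)$ and $f(x)/x$ are then strictly increasing, and $f(x+y)-f(x)-f(y)$ is positive and strictly increasing in $x$. This has two consequences.

- Adding nodes or edges to a graph does not lower its value.
- A region in a component of size $z$ has damage at least $f(z)-f(z-1)$, which exceeds $f(1)$ if $z\ge2$. For $z\ge3$, equality holds exactly for harmless regions.

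In particular, if a component contains a harmless target, then all its regions are harmless targets.

Lemmas 4 to 10 refer to a non-trivial equilibrium with at least one vulnerable agent. We begin with the effect of selling edges.

**Lemma 4.** *Let $u$ lie in a component $Z$, and let $S$ be a component of $Z-u$ such that $u$ owns all edges between $u$ and $S$. Every target $Q$ disjoint from $S\cup\{u\}$ satisfies $CC_u(Q)-|S|+C_E\le c_u$.*

**Lemma 5.**

1. *If $w$ is a leaf and $\{w\}$ is not a target, then $w$ owns its edge.*
2. *Every source has utility at least $1$. Every component with an edge contains an agent of connectivity at least $C_E+1$.*
3. *Targets in protected components are single nodes.*

Next we locate the targets.

**Lemma 6.** *Let a protected component $Z$ contain a target that is not harmless. Let $s$ be the smallest size of a piece of a target in $Z$. Then at least two targets lie outside $Z$, we have $s\ge C_E+|Z|/m$, and some node of $Z$ has guarantee at least $s$.*

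**Lemma 7.** *At most one protected component contains targets.*

We call the equilibrium *regular* if some protected component contains a harmless target.

**Lemma 8.** *Let a protected component $Z$ contain a harmless target. Then $|Z|>C_E+1$, at least two nodes of $Z$ are vulnerable, and no agent is isolated.*

In every other equilibrium, bare components draw the attack while a protected component has a region whose removal leaves only small pieces.

**Lemma 9.** *If the equilibrium is not regular, then there are at least two bare targets, all of the same size $k\ge2$. Moreover, some protected component $Z$ of size $z$ contains a region $R$ whose largest piece has a size $a$ with*
$$a<k<z-a.$$
*If some agent is isolated, then in addition $Z$ contains no target, $a\le C_E$, and $z-a\ge2(k-C_E)$.*

Call $f$ *doubling* if $f(2x)\ge3f(x)$ for all $x$. For such functions, isolated agents are possible only in one configuration.

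**Lemma 10.** *In the situation of Lemma 9, suppose that $f$ is doubling and that some agent is isolated. Then $R$ has exactly three pieces, each of size $a=C_E$. Furthermore, $f(3a)<f(2a)+3f(a)$, and $f(x)/x^2$ fails to be non-increasing.*

These lemmas give the welfare bound.

**Theorem 1.** *Let $f$ be strictly convex, $C_E>1$ and $C_I>0$.*

1. *There is a constant $K=K(f,C_E,C_I)$ such that every non-trivial equilibrium is robust or has at most $K$ non-isolated agents.*
2. *Suppose that $f$ is doubling and that at least one of the following holds:*
   - *(a) $f(3x)\ge f(2x)+3f(x)$ for all $x$;*
   - *(b) $f(x)/x^2$ is non-increasing;*
   - *(c) $C_E$ is not an integer.*

   *Then every non-trivial equilibrium with $n>4C(C+2)$ is robust. In particular, non-trivial equilibria have welfare $n^2-O(n)$.*

*Proof.* Take a non-trivial equilibrium that is not robust. It has a vulnerable agent by Lemma 3(3). It is disconnected, since a connected equilibrium is regular by Lemma 9 and hence robust. By Lemmas 5(2) and 3(1), at most $C+2$ components contain an edge.

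Let $\lambda$ be the size of a largest component, and suppose that $\lambda>2C$. By Lemmas 3(2) and 2(2), this component contains a region whose pieces have size at most $b=\lfloor C\rfloor$. If the component is bare, we take the component itself. This region is not harmless, so $\Delta>f(\lambda)-f(\lambda-1)$. Thus the equilibrium is not regular, and with $k$ from Lemma 9,
$$f(\lambda)-\lambda\,\frac{f(b)}{b}\le\Delta=f(k).\tag{1}$$

An agent of a bare target can immunize and buy edges to another bare target and to $Z$. It then keeps at least $2k$ nodes under every attack. Hence $k\le2C_E+C_I\le2C$. The left side of (1) is at least $\lambda\big(\frac{f(b+1)}{b+1}-\frac{f(b)}b\big)$, so $\lambda$ is bounded. This proves the first part.

If $f$ is doubling, then $\lambda>2b$ gives $f(\lambda)/\lambda\ge\frac32f(b)/b$. So (1) yields $f(\lambda)\le3f(k)\le f(2k)$, and $\lambda\le4C$ in all cases. Under (a), (b) or (c), Lemmas 8 and 10 exclude isolated agents. Therefore $n\le4C(C+2)$. ∎

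For maximum disruption, the restriction on $n$ can be removed.

**Theorem 2.** *For all $n$, $C_E>1$ and $C_I>0$, every non-trivial equilibrium against the maximum disruption opponent is robust.*

*Proof.* By Lemma 3(3), we may assume that some agent is vulnerable. The equilibrium is regular, because the region of Lemma 9 would have damage at least $z^2-az>k^2$. Let $Z$ be the protected component with harmless targets, let $z=|Z|$, and let $v\in Z$ be immunized. Then $\Delta=2z-1$.

Suppose there is another component $Y$, of size $y$. Lemmas 8 and 5(2) give $y\ge3$. If $Y$ is bare, then $\Delta\ge y^2>4y-5$.

If $Y$ is protected, its guarantees are at most $y-2$, since otherwise an edge to $v$ would gain at least $z-1>C_E$ nodes. By Lemma 2(2), some region in $Y$ then has damage at least $y^2-(y-2)^2-1=4y-5$. It is not a target, by Lemma 7. In both cases $\Delta>4y-5$, so $z\ge2y-1$.

An immunized owner in $Y$ could replace its edges by one edge to $v$ and keep at least $z>y$ nodes. Hence $Y$ contains a source. If the source makes the same replacement, it becomes one of at least three harmless regions in its new component. Its connectivity is then at least $2z/3\ge(4y-2)/3>y$, a contradiction. ∎

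## 4 Optimal Welfare Bounds for Concave Powers

In this section $f(x)=x^r$ with $0<r<1$, and $C_E,C_I>1$. Such an opponent avoids splitting the network. Merging components of sizes $x,y\ge1$ lowers the value by
$$\gamma(x,y)=f(x)+f(y)-f(x+y),$$
which is positive and strictly increasing in each argument. Both lemmas below concern a non-trivial equilibrium with a vulnerable agent.

**Lemma 11.** *The network has $O(1)$ components.*

The second lemma finds an agent in a target that can immunize without provoking a costly new attack.

**Lemma 12.** *Let $m\ge2$, let $T$ be a target, and let $B\ge0$. Suppose that either*

- *(α) $T$ is the only target in its component and $\Delta\ge-B$, or*
- *(β) $m=2$ and $\Delta\ge0$.*

*Then the nodes of $T$ have connectivity at most $(m-1)(C_I+B')$, where $B'=(B/(2-2^r))^{1/r}$.*

**Theorem 3.** *For $0<r<1$ and $C_E,C_I>1$, non-trivial equilibria against the $x^r$-opponent have welfare $n^2-O(n)$.*

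*Proof.* Let $M$ be the size of the largest component after the attack. By Jensen's inequality and Lemma 1, the welfare is at least $\mathbb E[M]^2-O(n)$. It thus suffices to show $\mathbb E[M]=n-O(1)$. We may assume that $n$ is large and that some agent is vulnerable.

**Case 1: $G$ is disconnected.** Let $Z$ be a largest component. Its size is $z=\Omega(n)$ by Lemma 11.

A bare target of size $k\ge2$ is not the only target. If one of its nodes immunizes, its component is no longer attacked, which gains $k/m$. Hence $k\le mC_I$. If $Z$ were bare, all targets would be bare components of size $z$, so $m=O(1)$ and $z=O(1)$. Thus $Z$ is protected. It contains a region by Lemma 3(2).

Let $R$ have maximum damage among the regions in $Z$. We claim that its pieces have size at most $C$. Otherwise, let the centroid of another component $Y$ immunize and buy an edge to a gate $v$ of a larger piece. For each region $Q\subseteq Z$, this lowers $U(Q)$ by $\gamma(|Y|,CC_v(Q))$. Every new target in $Z$ therefore has $CC_v(Q)\ge CC_v(R)>C$. Any other attack leaves the centroid with at least $z+|Y|/2>|Y|+C$ nodes. The deviation is profitable, which proves the claim.

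By Lemma 2(3), $R$ is the only possible target in $Z$. Some target lies outside $Z$, as otherwise the centroid of $Z$ would gain at least $z/2-C$ by immunizing. So at least half of the targets lie outside $Z$.

Let $Y\ne Z$ be a protected component of size $y$, and let $u\in Y$ and $v\in Z$ be immunized. Fix a target $Q$ outside $Z$ and put $b=CC_u(Q)$. If $u$ buys an edge to $v$, every new target $Q'$ satisfies
$$\gamma\big(CC_u(Q'),CC_v(Q')\big)\ge\gamma(b,z)\ge\gamma(y,b),$$
where the sizes refer to the old network. If $Q'$ lies outside $Z$, this gives $CC_u(Q')\ge b$. Otherwise it gives $CC_v(Q')\ge b$. Either way $u$ keeps at least $y+b$ nodes, so
$$y+b\le c_u+C_E.$$
Since $c_u\le y$, we get $b\le C_E$ for every target outside $Z$. Hence $c_u\le y/2+C_E$, and $y\le4C_E$.

It follows that $m=O(1)$, so bare targets also have bounded size. Thus some target lies in a component of bounded size, and $|\Delta|=O(1)$. This bounds the size of every bare component, and therefore $z=n-O(1)$. If $R$ were a target, its nodes would have connectivity at least $z/2$, contrary to Lemma 12(α). So $Z$ is never attacked.

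**Case 2: $G$ is connected.** If $m=1$, the target is a single node. Let $p$ be the size of its largest piece. By immunizing it would keep at least $n-p$ nodes, so $M=p\ge n-C_I$.

Now let $m\ge2$. We first show that $m=\Omega(n)$. Let $P$ be a largest piece among all pieces of targets, and let $T$ be its target. Lemma 2(3) gives $|P|\ge n/2$. Choose $x\in T$ adjacent to $P$.

The average of $CC_x$ over the other targets is $c_xm/(m-1)\le|P|$. If $x$ immunizes, these targets keep their damage, and each new region leaves $x$ with more than $|P|$ nodes. Hence $c_x\le(m-1)C_I$, and it suffices to show $c_x=\Omega(n)$.

If some node has guarantee at least $n/4$, then $x$ can immunize and buy an edge to it, so $c_x\ge n/4-C$. Otherwise, by Lemma 2(2), some region $R\ne T$ has only pieces smaller than $n/4$. Let $x$ immunize and buy an edge to a gate of its own piece of $R$. Every attack other than $R$ now leaves $x$ with more than $3n/4$ nodes. The deviation does not change $U(R)$ and does not raise $U(Q)$ for any target $Q\notin\{T,R\}$. If such a target exists, $R$ is attacked with probability at most $1/2$, and $c_x\ge3n/8-C$.

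It remains to exclude that the targets are exactly $T$ and $R$.

- If $T$ has one piece, then $\Delta>0$ and the nodes of $R$ have connectivity $|P|/2\ge n/4$. This contradicts Lemma 12(β).
- Otherwise, a gate of $P$ can buy an edge to a gate of another piece of $T$. This lowers only $U(T)$, so $T$ becomes the only target. The buyer's connectivity rises from at most $|P|/2+n/8$ to more than $|P|$, a gain exceeding $n/8$.

Thus $m=\Omega(n)$. Summed over all targets, the number of nodes plus the number of pieces is at most $3n$, by Lemma 1. So some target $T_0$ has $O(1)$ nodes and $O(1)$ pieces.

If $T_0$ has several pieces, one gate can buy edges to gates of all other pieces. This makes $T_0$ the only target and gives the buyer $n-O(1)$ nodes at cost $O(1)$. Its present connectivity is therefore $n-O(1)$, and we are done.

If $T_0$ has one piece, then $\Delta>0$. Consider any target of size $t$ whose largest piece has size $p\ge n/2$, and put $\mu=n-p-t\le p$. Subadditivity and concavity give
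$$f(\mu)<f(p+\mu+t)-f(p)\le f(2\mu+t)-f(\mu).$$
Hence $(2^{1/r}-2)\mu<t$, and $n-p=O(t)$. Targets are disjoint, and at most one has no piece of size at least $n/2$. Therefore $\mathbb E[n-M]=O(n)/m=O(1)$. ∎

## 5 Low Welfare below the Thresholds

As in the example of Doubez et al. (2026), our equilibria consist of a fixed part and arbitrarily many isolated agents. Take integers $q,\ell\ge2$ and $2\le t\le L<a<k$, and put
$$z=qa+t,\qquad w=z-L,\qquad\delta=\ell(k-a).$$
A *vulnerable star* is a star of vulnerable nodes in which the leaves own the edges. For $n\ge z+\ell k$, the profile $\mathbf s^*$ has three parts.

- **A component $Z$ of size $z$.** It contains a vulnerable star $R$ of size $t$, whose center $o$ buys edges to $q$ immunized *hubs*. The center of a second vulnerable star $Q$, of size $L$, buys an edge to the first hub. Further vulnerable leaves buy edges to the hubs, so that each piece of $R$ has size $a$.
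- **$\ell$ decoys.** Each is a separate vulnerable star of size $k$.
- **Isolated agents.** All remaining agents are isolated and vulnerable.

The opponent narrowly prefers the decoys, and any newcomer to $Z$ changes this preference. A newcomer with few edges loses most of $Z$ to an attack on $R$. A newcomer with edges to all hubs still loses $Q$ or $R$.

**Lemma 13.** *Let $f$ be strictly convex with $f(1)>0$, and suppose that*

- *(H1) $k+\ell\le\delta\le\min\{z-a,\ 2k-a,\ k+a-1\}$,*
- *(H2) $(q-1)f(a)<f(z)-f(k)<\min\{qf(a),f(w)\}$,*
- *(H3) $f((q-1)a+1)+f(a)<f(w+1)<f(z+1)-f(k)$,*
- *(H4) $f(a+\ell k)+(q-1)f(a)<f(z+(\ell-1)k)$.*

*For $C_E=a$ and $C_I=z$, the profile $\mathbf s^*$ is a non-trivial equilibrium of welfare $n+O(1)$.*

It remains to choose the parameters.

**Theorem 4.** *For each of the following opponents, there are $C_E,C_I>1$ such that non-trivial equilibria of welfare $n+O(1)$ exist for all large $n$:*

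1. *the $x^r$-opponent, for any $1<r<\log_2 3$;*
2. *for any $\rho<\rho^*$, some strictly convex, doubling $f$ with $f(x)/x^\rho$ non-decreasing.*

*Proof.* (1) Let $q=2$ and $\omega=2^{1/r}$. For $\ell\ge3$ and $\kappa\in\big(\frac{\ell}{\ell-1},\frac{\ell-1}{\ell-2}\big)$, put
$$\zeta=(\kappa^r+2)^{1/r},\qquad\theta=(\kappa/\zeta)^{r-1}.$$
Since $\theta$ is continuous and strictly increasing in $\kappa$, we can choose $\kappa$ so that $\theta$ is irrational. The range of $\kappa$ means that
$$\kappa<\ell(\kappa-1)<2\kappa-1.\tag{2}$$

As $\ell\to\infty$, we have $\kappa\to1$ and $\zeta\to3^{1/r}$. The assumption $1<r<\log_2 3$ gives $2<3^{1/r}<1+\omega$. We can therefore fix $\ell$ and $\kappa$ with
$$\kappa<2,\qquad2\kappa<\zeta<1+\omega,\qquad(1+\ell\kappa)^r+1<(\zeta+(\ell-1)\kappa)^r.\tag{3}$$
For the last inequality, note that both bases tend to infinity, their difference tends to $3^{1/r}-2>0$, and $r>1$.

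By Dirichlet's approximation theorem, there is a sequence of integers $a\to\infty$ with integers $w=\omega a+o(1)$. Put
$$F(x)=(x^r+2a^r)^{1/r},\qquad k_0=\lfloor\kappa a\rfloor,\qquad\eta=1-(\omega/\zeta)^{r-1}\in(0,1).$$
For each fixed $i$, we have $F(k_0+i)=F(k_0)+i\theta+o(1)$. As $\theta$ is irrational, a fixed finite set of its multiples meets every interval of length $\eta/4$ modulo $1$. So for large $a$ there is an integer $k=k_0+O(1)$ such that the fractional part $\varphi$ of $F(k)$ lies in $[\eta/4,3\eta/4]$. Set $z=\lfloor F(k)\rfloor$, $t=z-2a$ and $L=z-w$.

We have $k/a\to\kappa$ and $z/a\to\zeta$. Thus (2), (3) and $\omega<2$ give $2\le t\le L<a<k$, (H1) and (H4) for large $a$. With $N=ra^{r-1}$, first-order expansion gives
$$
\begin{aligned}
z^r-k^r&=2a^r-(\varphi\zeta^{r-1}+o(1))N,\\
w^r&=2a^r+o(N),\\
(a+1)^r+a^r&=2a^r+(1+o(1))N,\\
(w+1)^r&=2a^r+(\omega^{r-1}+o(1))N,\\
(z+1)^r-k^r&=2a^r+((1-\varphi)\zeta^{r-1}+o(1))N.
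\end{aligned}
$$
Since $\varphi\ge\eta/4$ and $1<\omega^{r-1}<(1-3\eta/4)\zeta^{r-1}$, conditions (H2) and (H3) hold for large $a$. Fix one such $a$ and apply Lemma 13.

(2) The requirement on $f$ becomes stronger as $\rho$ grows, so we may assume $\log_2 3\le\rho<\rho^*$. Then $2<3^\rho-2^\rho<3$. Take $q=3$, $\ell=2$, $t=L=4$ and $k=2a+2$, so that $z=3a+4$, $w=3a$ and $\delta=2a+4$. For $\Lambda>0$, define
$$f(x)=x^\rho+\Lambda\max\{0,x-z\}^2.$$
This function is strictly convex and $f(x)/x^\rho$ is non-decreasing, so it is also doubling. Conditions (H1), (H2) and the first inequality of (H3) do not involve $\Lambda$, and they hold for large $a$. Fix such an $a$. The second inequality of (H3) holds for large $\Lambda$. So does (H4), because $z<a+2k<z+k$. ∎

We can now state the main result. Call an opponent *benign* if, for all $C_E,C_I>1$, its non-trivial equilibria have welfare $n^2-O(n)$.

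**Theorem 5.**

1. *For $r>0$, the $x^r$-opponent is benign if and only if $r\le1$ or $r\ge\log_2 3$.*
2. *All strictly convex $f$ with non-decreasing $f(x)/x^\rho$ give benign opponents if and only if $\rho\ge\rho^*$.*

*Proof.* Theorem 4 gives both necessity claims.

Let $\rho\ge\rho^*$ and let $f$ be as in (2). Then $f(x)/x^{\rho^*}$ is non-decreasing, so $f$ is doubling and
$$f(2x)+3f(x)\le\frac{2^{\rho^*}+3}{3^{\rho^*}}f(3x)=f(3x).$$
Theorem 1 with condition (a) applies. This proves (2) and covers all $r\ge2$.

For $\log_2 3\le r\le2$, use Theorem 1 with condition (b). For $r<1$, use Theorem 3. The case $r=1$ is the maximum carnage bound of Doubez et al. (2026, Theorem 1). ∎

## 6 Conclusion

Optimal welfare does not require quadratic growth of the attacker's objective, and strict convexity alone does not ensure it. Among the power opponents it can fail exactly for $1<r<\log_2 3$. Under a one-sided growth condition, the threshold is the larger number $\rho^*$.

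We have not characterized all benign functions $f$. Our low-welfare equilibria also use an integer edge price that leaves some agents indifferent. Theorem 1 shows that an integer price is necessary when $f$ is doubling. We do not know whether it is necessary for $x^r$ with $1<r<\log_2 3$.

## References

Àlvarez, C., and Messegué, A. 2023. Computing a Best Response against a Maximum Disruption Attack. arXiv:2302.05348.

Bala, V., and Goyal, S. 2000. A Noncooperative Model of Network Formation. *Econometrica* 68(5), 1181–1229.

Chen, Y., Jabbari, S., Kearns, M., Khanna, S., and Morgenstern, J. 2019. Network Formation under Random Attack and Probabilistic Spread. *IJCAI*. arXiv:1906.00241.

Doubez, N., Lenzner, P., and Wunderlich, M. 2026. Optimal Welfare in Noncooperative Network Formation under Attack. *AAAI*. arXiv:2511.10845.

Friedrich, T., Ihde, S., Keßler, C., Lenzner, P., Neubert, S., and Schumann, D. 2017. Efficient Best Response Computation for Strategic Network Formation under Attack. *SAGT*. arXiv:1610.01861.

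Goyal, S., Jabbari, S., Kearns, M., Khanna, S., and Morgenstern, J. 2016. Strategic Network Formation with Attack and Immunization. *WINE*, 429–443. Full version: arXiv:1511.05196.

Kliemann, L. 2011. The Price of Anarchy for Network Formation in an Adversary Model. *Games* 2(3). arXiv:1202.5025.

## Appendix A: Proofs of the General Tools

**Proof of Lemma 2.** (1) Every region lies inside $P$ or is disjoint from it. In the first case the gate keeps itself and the connected set $Z\setminus P$. In the second case it keeps $P$.

(2) Let $v$ have the largest guarantee $a$, and choose a region $R\subseteq Z$ with $CC_v(R)=a$. A piece $P$ of $R$ with $|P|>a$ would be disjoint from the piece of $v$, so $z-|P|\ge a$. By (1), its gates would have guarantee larger than $a$.

(3) Let $R$ be such a region. Any other region lies in a piece $P$ of $R$. One of its own pieces contains $Z\setminus P$, which has more than $z/2$ nodes. ∎

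**Proof of Lemma 3.** (1) Suppose there are $h\ge3$ such components. An agent in the smallest of them can immunize and buy one edge to each of the others. An attack affects at most one of the $h$ components. Hence $(h-2)(C_E+\varepsilon)\le(h-1)C_E+C_I$, which is the claim.

(2) Let $\lambda$ be the size of the largest component, and let $v$ be a node in it with guarantee $g$. The centroid of another component $Y$ can immunize and buy an edge to $v$. It then keeps at least $\min\{|Y|+g,|Y|/2+\lambda\}$ nodes. Thus $\min\{g,\lambda/2\}\le C$.

(3) An owner keeps itself if it sells all its edges, so its component has at least $C_E+1$ nodes. Any agent outside that component would profit from buying an edge to it. ∎

## Appendix B: Proofs for Convex Opponents

**Proof of Lemma 4.** Let $u$ sell its edges to $S$. We show that every new target leaves $u$ with at least $CC_u(Q)-|S|$ nodes. This is clear for regions inside $S$.

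For a region $T$ disjoint from $S\cup\{u\}$, the sale lowers $U(T)$ by $f(x)-f(x-|S|)-f(|S|)$, where $x=CC_u(T)$. This amount is positive and strictly increasing in $x$. As $U(Q)$ was minimal, $T$ can be a new target only if $CC_u(T)\ge CC_u(Q)$.

Finally, suppose $u$ is vulnerable. The graph left by an attack on its new region contains the graph left by an attack on its old region. So this value does not fall, while $U(Q)$ does, and $u$ is not targeted. ∎

**Proof of Lemma 5.** (1) Suppose the neighbor $u$ of $w$ owns the edge. Then some target avoids $u$. Choose such a target $Q$ with the largest $CC_u(Q)$, so that $CC_u(Q)\ge c_u$. It also avoids $w$, as $Q\ne\{w\}$. Lemma 4 gives $C_E\le1$, a contradiction.

(2) Some target avoids the source, and it is not an isolated node because $\Delta>f(1)$. If the source sells all its edges, this region still has damage greater than $f(1)$. The source is then isolated and not targeted, so it has utility $1$.

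An immunized owner also keeps at least one node after selling its edges. Hence every source and every immunized owner has connectivity at least $C_E+1$.

(3) Let $T$ be a target with $|T|\ge2$ in a protected component. Then $m\ge2$. For an edge $uv$ of the tree $T$, let $T_u\ni u$ and $T_v\ni v$ be the two sides of that edge.

There is an edge $uv$ owned by $u$ such that $T_v$ has an immunized neighbor $y$. To find it, root $T$ at a node with an immunized neighbor, and take the edge at a leaf of $T$ other than the root. If the leaf owns it, the other side contains the root. Otherwise, by (1), this node is not a leaf of $G$, so it has an immunized neighbor itself.

Let $u$ replace $uv$ by $uy$. This rewires $T\cup\{y\}$, so other regions are unaffected. The new regions $T_u$ and $T_v$ have smaller damage than $T$, because an attack on either leaves the other attached to $y$. The new targets are thus the old ones without $T$, and $u$ gains. ∎

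**Proof of Lemma 6.** Put $z=|Z|$. By Lemma 5(3), all targets in $Z$ are cut-vertices. Let $S$ be a piece of size $s$ of a target $\{y\}$. Let $W$ be another piece of $\{y\}$, with a gate $w$. Then $|W|\ge s$, so the gates of $S$ have guarantee at least $s$. No target lies in $S$, since it would have a smaller piece.

*Step 1: $y$ owns all its edges to $S$.* Suppose a gate $x\in S$ owns $xy$, and let it replace this edge by $xw$. This raises $U(\{y\})$ and affects no other region. Afterwards every attack leaves $x$ with more than $s$ nodes. If $\{y\}$ was the only target, then $x$ gains. Otherwise the deviation only removes $\{y\}$ from the targets, and $x$ gains again.

Consequently $m\ge2$. Apply Lemma 4 to $y$ and a target $Q$ maximizing $CC_y(Q)$. As $CC_y(Q)>c_y$, we get $s>C_E$, and so $s\ge2$.

*Step 2: some target lies outside $Z$.* There is an edge $uu'$ inside $S$, owned by $u$, whose removal leaves $u'$ connected to $y$ within $S\cup\{y\}$. If $S\cup\{y\}$ contains a cycle, take a cycle edge that avoids $y$. Otherwise let $u$ be a node of $S$ farthest from $y$. It is a leaf and owns its edge by Lemma 5(1).

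Let $u$ replace $uu'$ by $uw$. This has three effects.

- Regions outside $S\cup\{y\}$ are unaffected, by rewiring.
- $U(\{y\})$ strictly increases, because a non-empty part of $S$ moves to $W$ and $|W|\ge s$.
- If $u$ is vulnerable, the value left by an attack on its region does not decrease.

So the new targets are regions in $S$ that avoid $u$, or all old targets other than $\{y\}$, or both.

Suppose all old targets lie in $Z$. Then $c_u<z-s$, while a new target in $S$ leaves $u$ with more than $z-s$ nodes. Each old target other than $\{y\}$ leaves $u$ with more than $s=CC_u(\{y\})$ nodes, so their average also exceeds $c_u$. Thus $u$ gains, a contradiction.

*Step 3: the bounds.* Lemma 4 with a target outside $Z$ gives
$$z-s+C_E\le c_y\le z-z/m.$$
This is the bound on $s$. If only one target were outside $Z$, we would have $mc_y\le z+(m-2)(z-s)\le m(z-s)$, contradicting the first inequality. ∎

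**Proof of Lemma 7.** A protected component with a target has a node of guarantee at least $C_E$. This follows from Lemma 5(2) if the target is harmless, and from Lemma 6 otherwise.

Suppose there are two such components, of sizes $z_1\le z_2$, with such nodes $v_1$ and $v_2$. Buying the edge $v_1v_2$ raises the connectivity of $v_1$ from less than $z_1$ to at least $z_1+C_E$. ∎

**Proof of Lemma 8.** Let $z=|Z|$, and let $j$ be the number of vulnerable nodes in $Z$. All of them are harmless targets. Every agent in $Z$ has connectivity less than $z$, so Lemma 5(2) gives $z>C_E+1$.

By Lemma 7, the other $\ell=m-j$ targets are bare. If $\ell>0$, their size $k$ satisfies $f(k)=f(z)-f(z-1)$. Together with Lemma 5(2), this gives
$$C_E+1<k\le z-1.\tag{4}$$
An immunized node of $Z$ could buy an edge to each of them, so $(\ell-1)k\le\ell C_E$. Hence $\ell\le C_E+1<z$. The connectivity of a vulnerable node in $Z$ is therefore
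$$z-\frac{z+j-1}{m}\le z-1.\tag{5}$$

Every cycle in $Z$ contains at least two vulnerable nodes. Otherwise one of its edges, chosen at the vulnerable node if there is one, could be sold without changing the outcome of any attack.

Suppose $j=1$. Then $Z$ is a tree and its vulnerable node is a leaf. Since that node does not immunize, $C_I\ge z/m$. Another leaf is immunized and has an immunized neighbor. By dropping immunization it becomes one additional target and loses at most $z/(m+1)<C_I$. Hence $j\ge2$.

Now suppose that some agent is isolated. It is vulnerable, since otherwise it would gain at least $z-1>C_E$ nodes by joining $Z$. It can buy an edge to an immunized node of $Z$, with or without immunizing. Therefore
$$z-\frac z{j+1}\le C_E+1\qquad\text{and}\qquad z\le C_E+C_I+1.\tag{6}$$
As $j\ge2$, we get $z\le\frac32(C_E+1)<2C_E+1$. So no agent of $Z$ owns two edges: an immunized one would prefer to sell them all, and a vulnerable one would have negative utility by (5). Thus $Z$ has at most $z$ edges.

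*Case 1: $Z$ is a tree.* All its vulnerable nodes are leaves, and all but one of its agents own an edge. So some vulnerable leaf is a source. By Lemma 5(2), (5) and (6), we have $(z+j-1)/m\le z/(j+1)$. This forces $\ell>0$.

Now (4) and (6) give $j<z-1$, so $Z$ has an edge between two immunized nodes. Let $u$ be its owner. By Lemma 4 with a bare target, the far side of this edge has at least $C_E$ nodes. The side of $u$ has at most $z-C_E<C_E+1<k$ nodes. If $u$ sells both the edge and its immunization, its component is not attacked and its utility is at least $1$. Its present utility is less than $1$ by (6), a contradiction.

*Case 2: $Z$ has exactly one cycle.* Each node on the cycle owns the edge to its successor. Let $h$ be the number of vulnerable nodes on it, so $2\le h\le j$. They are pairwise non-adjacent and have degree two. Deleting their $h$ edges splits $Z$ into $h$ parts, each containing one of them. Let $x$ be the one in a largest part.

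If $x$ sells its edge, it becomes a leaf and the other $h-1$ become cut-vertices. All new targets are among these cut-vertices, so $x$ keeps its part and has utility at least $z/j$. By (5) and (6), its present utility is at most $z-1-C_E\le z/(j+1)$, a contradiction. ∎

**Proof of Lemma 9.** Let $Z$ be the protected component that contains targets, or any protected component if there is none. Let $j\ge0$ be the number of targets in $Z$. By Lemmas 6 and 7, the other $\ell=m-j\ge1$ targets are bare. They have a common size $k$, and $\Delta=f(k)$.

If $k=1$, all vulnerable agents are isolated targets and have utility less than $1$. A component with an edge is then fully immunized and has size at least $C$. A vulnerable agent obtains utility at least $1$ by immunizing and joining it. Hence $k\ge2$.

A leaf $x$ of a bare target is a source by Lemma 5(1), so
$$\varepsilon:=k-k/m-C_E\ge1.$$
In particular $m\ge2$. Together with Lemma 6, this gives $\ell\ge2$.

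Let $v\in Z$ have the largest guarantee $a$. If $j>0$, then $z\ge k$. By Lemma 6, each target in $Z$ then costs $v$ at least $C_E+k/m=k-\varepsilon$ nodes. So for every $j\ge0$,
$$c_v\le z-\frac jm(k-\varepsilon).$$
By buying an edge to every bare target, $v$ secures $\min\{a,z-k\}+\ell k$ nodes. If $a\ge z-k$, its utility rises by at least
$$\ell(k-C_E)-k+\frac jm(k-\varepsilon)=\varepsilon\Big(\ell-\frac jm\Big)>0.$$
Thus $a<z-k$, and the same deviation shows $z-a\ge\ell(k-C_E)\ge2(k-C_E)$. Lemma 2(2) provides the region $R$, which is not harmless.

A new vulnerable leaf at $v$ would be harmless, so it would not be targeted in the presence of $R$. Any new leaf at $v$ therefore keeps at least $a+1$ nodes. Since $x$ does not move its edge to $v$, we get $a<k$.

If some agent is isolated, the same argument gives $a\le C_E$. Lemma 6 then implies $j=0$. ∎

**Proof of Lemma 10.** Let $a=p_1\ge\dots\ge p_q$ be the sizes of the pieces of $R$. By Lemma 9, $D(R)<\Delta=f(k)$. For $x\ge y$, convexity and doubling give
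$$f(x+y)\ge f(x)+f(2y)-f(y)\ge f(x)+2f(y).\tag{7}$$
If $q\le2$, then $D(R)\ge f(z)-2f(a)\ge f(z-a)>f(k)$. So $q\ge3$ and, by (7) again,
$$f(z-p_q)\ge f(p_1+p_2)+\sum_{3\le i<q}f(p_i)\ge\sum_{i=1}^qf(p_i).$$

Let $P$ be a piece of size $p_q$. As long as $Z$ remains a component and $Z\setminus P$ remains connected, every region inside $P$ has damage at most
$$f(z)-f(z-p_q)\le D(R)<\Delta.\tag{8}$$

*All pieces have size $C_E$.* There is only one edge between $P$ and $R$. Otherwise one of these edges could be sold, and by rewiring and (8) no target would arise in $Z$.

Suppose the gate of $P$ owns this edge. Let it move the edge to a gate of another piece and drop its immunization. The damage of $R$ falls, regions in $P$ obey (8), and all other regions are unaffected. The gate saves $C_I$ and loses nothing. So the edge is owned by its end in $R$.

Lemma 4 with a bare target now gives $p_q\ge C_E$. As $a\le C_E$, all pieces have size $a=C_E\ge2$.

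*There are three pieces.* Extend $f$ linearly between the integers. Put $k'=(z+a)/2$. Lemma 9 and $z>3a$ give $k'\ge\max\{k,2a\}$. The slope $\sigma$ of $f$ between $k'$ and $z$ satisfies
$$\sigma\,\frac z3<\sigma\,\frac{z-a}2\le f(z)-f(k)<qf(a)<z\,\frac{f(a)}a.$$
Thus $\sigma<3f(a)/a$. By convexity $\sigma\ge(f(3a)-f(2a))/a$, which proves $f(3a)<f(2a)+3f(a)$.

If $z\ge4a$, we would have $\sigma\ge(f(4a)-f(2a))/(2a)\ge3f(a)/a$. Hence $z<4a$ and $q=3$.

*The last claim.* Suppose that $f(x)/x^2$ is non-increasing. Then
$$f(z+1)-f(z)\le(2z+1)\frac{f(2a)}{4a^2}\le\frac{2f(2a)}a\le3\,\frac{f(2a)-f(a)}a\le f(2a+3)-f(2a).$$
Let the isolated agent buy an edge to a gate of each piece. Every attack on the resulting component leaves a connected set of at least $2a+3$ nodes. Its damage is therefore at most
$$f(z+1)-f(2a+3)\le f(z)-f(2a)\le f(z)-3f(a)=D(R)<\Delta.$$
The component is not attacked, and the agent gains $z-3a>0$, a contradiction. ∎

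## Appendix C: Proofs for Concave Powers

**Proof of Lemma 11.** Lemma 3(1) with $\varepsilon=\lfloor C_E\rfloor+1-C_E$ bounds the number of components larger than $C_E$. No immunized agent is isolated, since $C_I>1$. Two kinds of components remain.

*Isolated vulnerable agents.* Suppose there are two, $x$ and $x'$. Take an immunized owner or a source in a protected component. After selling all its edges it has positive connectivity, because an isolated source would tie with $x$. Its present connectivity thus exceeds $C_E$. So there are a target $Q$ and an immunized node $v$ with $CC_v(Q)>C_E$. By symmetry we may assume $Q\ne\{x\}$.

Let $x$ buy an edge to $v$. It now has smaller damage than $x'$, so it is not targeted. For every other region $T$, the value $U(T)$ falls by $\gamma(1,CC_v(T))$. Hence every new target has $CC_v(T)\ge CC_v(Q)$, and $x$ gains.

*Components with size between $2$ and $C_E$.* Utilities are non-negative, so such a component has size exactly $C_E$ and contains no target. Each of its owners is vulnerable, owns one edge, and has utility $0$.

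The component contains a source $x$, which is a leaf. If $x$ sold its edge, it would have to become the only target. Thus $\Delta<f(1)$, and no component is bare. Counting edges shows that the component has exactly one immunized node. So each of its regions has one piece.

Suppose there is a second component of this kind, and let $x$ move its edge to the immunized node there. By concavity, the regions there lose damage, and $\{x\}$ has no more damage than they do. The enlarged component is not attacked, so $x$ gains one node. Hence there is at most one component of this kind. ∎

**Proof of Lemma 12.** Let $Z$ be the component of $T$ and $z=|Z|$. A piece of $T$ that contains no target has only one edge to $T$. Otherwise one such edge could be sold. This would affect only regions inside the piece, and it could only lower their damage. Hence at most one piece has several edges to $T$, and none does in case (α).

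An edge $uv$ splits the tree $T$ into $T_u\ni u$ and $T_v\ni v$. Let $n_u$ be the size of the component of $u$ in $Z-T_v$, and let $d_v$ be the damage of $T_v$ after $u$ immunizes. Define $n_v$ and $d_u$ symmetrically. Let $p$ be the size of the piece adjacent to both sides, or $0$ if there is none. Then $n_u+n_v=z+p$, and
$$d_u+d_v=\Delta-\xi,\qquad\xi=f(n_u)+f(n_v)-f(z)-f(p).$$
Since $p<n_u,n_v<z$, strict concavity gives $\xi>0$.

Call the edge *dangerous for $u$* if $d_v\ge\Delta$ and $z-n_u>B'$. If it were dangerous for both ends, then $\xi\le-\Delta$. This is impossible in case (β). In case (α) we have $p=0$, and so
$$\xi=\gamma(n_u,n_v)\ge(2-2^r)\min\{n_u,n_v\}^r>B,$$
which is again impossible.

As $T$ has more nodes than edges, no edge is dangerous for some $x\in T$. Let $x$ immunize. Any new target inside $T$ leaves it with at least $z-B'$ nodes. The other old targets keep their damage, and they leave $x$ with $c_xm/(m-1)\le z$ nodes on average. So $x$ gains at least $c_x/(m-1)-B'$ nodes, and this is at most $C_I$. All nodes of $T$ have the same connectivity. ∎

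## Appendix D: Verification of the Low-Welfare Equilibrium

**Proof of Lemma 13.** By (H2), all regions in $Z$ have damage less than $f(k)$. The targets are therefore the decoys, and the utilities are as follows.

| Agent | Utility |
|---|---|
| hub | $0$ |
| center $o$ of $R$ | $t$ |
| other agent of $Z$ | $z-a$ |
| leaf of a decoy | $k(1-1/\ell)-a\ge1$, by (H1) |
| center of a decoy | $k(1-1/\ell)\ge a+1$ |
| isolated agent | $1$ |

The welfare is $n+O(1)$. Fix an agent $u$ with utility $\pi$, and consider an arbitrary deviation. An edge to an isolated node adds one node and costs $a$. Edges to decoys add at most $\delta$ in total, net of their cost.

**Case 1: $u$ is a hub.** Suppose $u$ drops immunization. Its region then contains its piece, $R$, and all nodes of its component outside $Z$. An attack on this region leaves value at most $(q-1)f(a)$ in the component, so its damage exceeds $f(k)$ by (H2). Any other attack on the component leaves a connected set of at least $z-a>(q-1)a$ nodes. So $u$ is destroyed with certainty.

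Suppose $u$ stays immunized, buys one edge to each of $i$ decoys, and buys $e$ further edges. It cannot gain if $i=0$. If $i\ge1$, each target is $R$ or one of these decoys, since the other regions of the component are smaller than $k$ and separate nothing.

Under an attack on $R$, each further edge adds at most $a$ nodes. The utility is then at most $a+\delta-z\le0$. Under an attack on a decoy, it is at most
$$i(k-a)-k-e(a-1).$$
By (H1), this is positive only if $i=\ell$ and $e=0$. In that case (H4) makes $R$ the only target.

**Case 2: $u$ is a vulnerable agent of $Z$.** Without edges to decoys, its utility is at most $\pi$ even if no attack occurs. Since $\delta\le C_I$, no deviation with immunization is profitable either.

So let $u$ stay vulnerable and buy an edge to a decoy. Its region has more than $k$ nodes, and hence damage greater than $f(k)$. A part of $Z$ that is now separated from $u$ is a piece of $R$, or $Z$ minus a leaf, or $Z-Q$. By $a<k$ and convexity, its regions have damage less than $f(k)$. Thus all targets lie in the component of $u$.

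An attack on the region of $u$ leaves only nodes of $Z$ in this component, say $\nu$ of them. Their value is at most $f(\nu)$, so no target leaves $u$ with more than $\nu$ nodes. If $u\ne o$, its utility is at most $z-a$. If $u=o$, each of its edges contributes at most $a$ to $\nu$, so its utility is at most $0$.

**Case 3: $u\notin Z$.** Let $e$ be the number of edges that $u$ buys into $Z$. Let $\mu\ge1$ be the number of nodes outside $Z$ in its new component.

*Claim. If $e\ge1$, all targets lie in the component of $u$. A target inside $Z$ leaves $u$ connected to at most $ea$ nodes of $Z$.*

By convexity and (H3), the region containing $Q$ has damage at least $f(z+\mu)-f(w+\mu)>f(k)$. This proves the first statement.

Let $T\subseteq Z$ be a target. The second statement is clear if $T=R$, or if all $e$ edges end in $T$. Otherwise $T$ separates nothing. It is not harmless, so $T=Q$.

- If $e\ge q$, then $u$ keeps $z-L\le qa\le ea$ nodes of $Z$.
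- If $e<q$, an attack on the region containing $R$ cuts off a whole piece. It leaves value at most $f(a)+f((q-1)a+\mu)$ in the component. By (H3) and convexity, this is less than $f(w+\mu)$, so $Q$ is not a target.

This proves the claim.

*Suppose $u$ immunizes.* The nodes outside $Z$, net of the edges bought to them, contribute at most $\pi+\delta$. If $e=0$ or the target lies in $Z$, the utility is at most $\pi+\delta-z\le\pi$. Any other target is a decoy or the rest of the former decoy of $u$, since harmless regions are not attacked. It has at least $k-1$ nodes, so by (H1) the utility is at most
$$\pi+\delta+(z-a)-(k-1)-z\le\pi.$$

*Suppose $u$ stays vulnerable.* All $\mu$ nodes then belong to its region. If they include no decoy node other than $u$, the claim bounds the utility by $1\le\pi$. Otherwise $\mu\ge k$, and two possibilities remain.

- If $e=0$, then either $\mu>k$ and $u$ is destroyed with certainty, or its component is its original decoy and it gains nothing.
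- If $e\ge1$, an attack on the region of $u$ leaves value at most $f(z)$ in the component. Any other region $T$ of the component is an original region of $Z$. An attack on it leaves value at least $f(z)-D(T)+f(\mu)>f(z)$, where $D(T)<f(k)$ is its original damage. So $u$ is destroyed with certainty.

No agent has a profitable deviation. ∎
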